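\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The single ring law for products of free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Brown measure of a long product of $*$-free operators is given, up to an exponentially small error in total variation, by the Haagerup--Larsen formula for $R$-diagonal elements. The factors need not be normal, bounded, invertible or identically distributed, and no symmetry is assumed. Apart from a mild condition that keeps them from being all unitary up to scalars, the error depends only on the sum of their distances to the scalars.

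First, we introduce a multiplicative companion of the $S$-transform, which measures how far $(x,x^*)$ is from being a diagonally balanced pair. Second, we compute the Fuglede--Kadison determinant of $x_1x_2x_3-z$ for nearly balanced factors, and deduce the estimate above.

Next, we obtain the law of large numbers for the Brown measure of free products, and we prove that the Brown measure of the $k$-divisible element $xu_k$, with $u_k$ a $k$-divisible unitary, converges to that of an $R$-diagonal element.

Finally, we prove a converse to Weyl's inequalities for products of randomly conjugated matrices, uniform in the size and in the number of factors. It identifies the growth rates of the eigenvalues when both tend to infinity at arbitrary speeds.
\end{abstract}

\section*{Introduction}

Let $(\A,\phi)$ be a tracial $W^*$-probability space and let $\A^\Delta$ be the algebra of affiliated operators $x$ with $\phi(\log^+|x|)<\infty$. Each $x\in\A^\Delta$ has a Brown measure $\mu_x$, which plays the role of the eigenvalue distribution. Let $a(x)$ be the trace of the kernel projection of $x$, and put
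\[
r_x(t)=S_{x^*x}(t-1)^{-1/2}\quad\text{for }a(x)<t<1,\qquad r_x(t)=0\quad\text{for }t\le a(x),
\]
where $S$ is Voiculescu's $S$-transform. The \emph{single ring law} $\nu_x$ is the distribution of $r_x(t)e^{i\theta}$ when $(t,\theta)$ is uniform on $(0,1)\times(0,2\pi)$. Haagerup and Larsen \cite{HL}, and Haagerup and Schultz \cite{HS} in the unbounded case, proved that $\mu_x=\nu_x$ if $x$ is $R$-diagonal. The matrix version is the single ring theorem \cite{GKZ}.

This paper is about the Brown measure of a product $X=x_1\cdots x_k$ of $*$-free elements, none of which is assumed to be $R$-diagonal. The singular values of $X$ are well understood. For identically distributed factors, the distribution of $|X|^{1/k}$ tends to the radial part of $\nu_{x_1}$; see Kargin \cite{K1}, Tucci \cite{Tu}, and Haagerup and M\"oller \cite{HM}. For eigenvalues this gives only one-sided bounds, through Weyl's inequalities.

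Our starting point is the work of Arizmendi \cite{Ar}, who used moments to extend free multiplicative convolution to $k$-divisible elements, that is, elements whose $n$-th moment vanishes unless $k$ divides $n$. He observed that the convolution of a measure on $[0,\infty)$ with the uniform measure on the $k$-th roots of unity tends to a rotation invariant measure, and he proposed to regard $R$-diagonal elements as limits of $k$-divisible ones. These operators are not normal, so their moments do not determine their Brown measures. Nor is the Brown measure continuous under convergence of $*$-moments. We prove that the proposal is nevertheless correct for Brown measures, in total variation. This is a special case of our Main Theorem, which says that long free products obey the single ring law.

Brown measures of products without an $R$-diagonal factor have been found in particular models, such as products of centered elliptic elements \cite{BJW,ORSV} and free multiplicative Brownian motion \cite{DHK}. For general factors there are the diagrammatic equations of Burda, Janik and Nowak \cite{BJN} and the algorithm of Belinschi, \'Sniady and Speicher \cite{BSS}. For unitary factors the product is normal, and convergence to Haar measure is known \cite{K2,AWZ}. We know of no earlier law of large numbers for the Brown measure with general factors, even positive ones.

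For random matrices of fixed size, eigenvalues and singular values of long products grow at the same rates; see Guivarc'h \cite{Gu} and Aoun and Sert \cite{AS}. Those results are not uniform in the size. When the size grows too, singular values were treated by Gorin and Sun \cite{GS}. For eigenvalues, the precise results of \cite{DS,Re,LW} concern factors whose law is invariant under \emph{multiplication} by unitaries, which is the matrix form of $R$-diagonality. We assume only invariance under conjugation, which is the matrix form of freeness.

Our computation of determinants rests on an idea of Haagerup \cite{Ha}: one rewrites a resolvent in terms of centered free elements. Lehner \cite{Le} and Biane and Lehner \cite{BL} used it to find spectra and Brown measures. We apply it to graph projections. This keeps all operators bounded, and it is the reason why our constants are absolute.

The results are stated in Section 1, and Section 2 contains preliminaries. The balance transform is studied in Section 3 and the determinant formula in Section 4. In Section 5 we prove a local law and the Main Theorem. Section 6 contains the limit theorems. Section 7, which uses nothing from Sections 4--6, deals with random matrices.

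\section{Statement of Results}

Throughout, $\hat t=1-t$ and $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$. The letters $C$ and $c$ denote positive absolute constants. We measure the distance from $x$ to the nonzero scalars by
\[
d(x)=\inf_{\lambda\in\comp}\phi\left(\frac{|1-\lambda x|^2}{1+|1-\lambda x|^2}\right)\in[0,1/2].
\]
It vanishes exactly when $x$ is a nonzero scalar.

First, for $x\ne0$ and $a(x)<t<1$, we define the \emph{balance transform} of $x$ by
\[
\rho_x(t)=\phi\big(\tilde x\,(t+\hat t\,\tilde x^*\tilde x)^{-1}\big),\qquad \tilde x=x/r_x(t).
\]
For bounded $x$ it vanishes identically if and only if $\phi(x(x^*x)^n)=0$ for all $n\geq0$. In the language of \cite{NS,Ar}, this says that $(x,x^*)$ is diagonally balanced.

\begin{thm}\label{balance}
Let $x,y\in\A^\Delta$ be nonzero and $*$-free. Then $a(xy)=\max(a(x),a(y))$, and on $(a(xy),1)$ we have
\[
r_{xy}=r_xr_y,\qquad \rho_{xy}=\rho_x\rho_y.
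\]
Moreover, $|\rho_x|\le1-d(x)/4$ on $(a(x),1)$.
\end{thm}

The statements on $a$ and $r$ are known \cite{BV}, and our proof recovers them along the way.

Second, we show that a product of three factors with small balance transforms nearly obeys the single ring law. This leads to our principal result.

\begin{mthm}
Let $x_1,\dots,x_k\in\A^\Delta$ be nonzero and $*$-free, and put
\[
X=x_1\cdots x_k,\qquad D=\sum_{i=1}^kd(x_i),\qquad W=\sum_{i=1}^kd(|x_i|).
\]
If $W>0$, then
\[
\|\mu_X-\nu_X\|\le C\,(1+W^{-1})\,e^{-cD}.
\]
\end{mthm}

The excluded case $W=0$ is the one where every factor is a multiple of a unitary. The dependence on $D$ is optimal apart from the constants: if $\|x_i\|\le K|\phi(x_i)|$ for all $i$, then $\|\mu_X-\nu_X\|\ge\frac14e^{-9K^4D}$ (Proposition \ref{sharp}). We also prove a pointwise estimate for the density (Theorem \ref{local}).

Next, we specialize to identically distributed factors. In the following two theorems $x\in\A^\Delta$ is any element such that $|x|$ is not a scalar, and
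\[
\varepsilon_k(x)=C\Big(1+\frac1{k\,d(|x|)}\Big)e^{-ck\,d(x)}.
\]

\begin{thm}[Law of large numbers for Brown measures]\label{lln}
Let $x_1,\dots,x_k$ be $*$-free copies of $x$, and let $\mu_k$ be the image of $\mu_{x_1\cdots x_k}$ under $re^{i\theta}\mapsto r^{1/k}e^{i\theta}$. Then $\|\mu_k-\nu_x\|\le\varepsilon_k(x)$.
\end{thm}

\begin{thm}\label{kdiv}
Let $u_k$ be a $k$-divisible unitary and let $u$ be a Haar unitary, each $*$-free from $x$. Then $\|\mu_{xu_k}-\mu_{xu}\|\le\varepsilon_k(x)$.
\end{thm}

Finally, we turn to $N\times N$ matrices, where $d$ is computed with the normalized trace. Singular values $\sigma_j$ and eigenvalues $\lambda_j$ are listed by decreasing modulus. Weyl's inequalities say that $|\lambda_1\cdots\lambda_m|\le\sigma_1\cdots\sigma_m$. We prove a converse, with no assumption on the norms of the factors or of their inverses.

\begin{thm}\label{weyl}
Let $0<\eta\le1/2$ and $k\geq C/\eta$. Let $A_1,\dots,A_k\in GL_N(\comp)$ satisfy $d(A_i)\ge\eta$ for $i\le C/\eta$. Let $U_1,\dots,U_k$ be independent Haar unitary matrices and $X=U_1A_1U_1^*\cdots U_kA_kU_k^*$. Then, for $1\le m\le N$,
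\[
\EE\,\frac1N\sum_{j=1}^m\big(\log\sigma_j(X)-\log|\lambda_j(X)|\big)\le\frac C{\eta^2}.
\]
\end{thm}

\begin{thm}\label{double}
For each $N$ let $A^{(N)}$ be a random element of $GL_N(\comp)$ whose law is invariant under unitary conjugation. Assume the following.
\begin{enumerate}[{\rm (i)}]
\item $\PP(d(A^{(N)})\ge\eta)\to1$ for some $\eta>0$.
\item There is an operator $x$ with $\log|x|\in L^1$ such that the expected $L^1$-Wasserstein distance between the distributions of $\log|A^{(N)}|$ and $\log|x|$ tends to $0$.
\end{enumerate}
Let $X_k$ be a product of $k$ independent copies of $A^{(N)}$. If $k$ and $N$ tend to infinity in any manner, then the empirical distribution of the numbers $|\lambda_j(X_k)|^{1/k}$ converges weakly, in probability, to the radial part of $\nu_x$.
\end{thm}

\section{Preliminaries}

\subsection{Determinants and Brown measures}

The Fuglede--Kadison determinant is $\Delta(x)=\exp\phi(\log|x|)$, and $\mu_x$ is $\frac1{2\pi}$ times the distributional Laplacian of $z\mapsto\log\Delta(x-z)$. On $M_n(\A)$ we write $E=\mathrm{id}\otimes\phi$, and we use the unnormalized determinant $\Det T=\exp(\Tr\otimes\phi)(\log|T|)$. We need the following facts from \cite{Br,HL,HS}.

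\begin{prop}\label{facts}
\begin{enumerate}[{\rm (i)}]
\item $\Det$ is multiplicative on $M_n(\A^\Delta)$ and invariant under taking adjoints. For a block triangular matrix it is the product of the determinants of the diagonal blocks.
\item $\mu_x$ is a probability measure with $\mu_x(\{0\})\ge a(x)$. Its image under $z\mapsto z^n$ is $\mu_{x^n}$.
\item If $x$ is bounded, then $\int z^n\,\dd\mu_x=\phi(x^n)$ and $\int|z|^2\,\dd\mu_x\le\phi(x^*x)$.
\item If $u$ is a Haar unitary $*$-free from $x$, then $\mu_{xu}=\nu_x$.
\end{enumerate}
\end{prop}

\subsection{Graph projections}

Fix $x\ne0$. For real $s,\theta$ let $y=e^{-s-i\theta}x$, and let
\[
p=p(s,\theta)=\begin{pmatrix}(1+y^*y)^{-1}&y^*(1+yy^*)^{-1}\\ y(1+y^*y)^{-1}&yy^*(1+yy^*)^{-1}\end{pmatrix}\in M_2(\A)
\]
be the projection onto the graph of $y$. Put
\[
f=\frac{e^{2s}}{e^{2s}+|x|^2},\qquad g=\frac{e^s|x|}{e^{2s}+|x|^2},\qquad \tau_x(s)=\phi(f),\qquad n_x(s)=\phi(g).
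\]
Then $\phi(p_{11})=\tau_x(s)=1-\phi(p_{22})$. The function $\tau_x$ increases from $a(x)$ to $1$, and we denote its inverse by $s_x$. The definition of the $S$-transform gives
\begin{equation}\label{ell}
\ell_x(t):=\log r_x(t)=s_x(t)+\tfrac12\log(\hat t/t).
\end{equation}
In other words, $\tilde x=x/r_x(t)$ is the unique positive multiple of $x$ that satisfies
\begin{equation}\label{norm}
\phi\big((t+\hat t|\tilde x|^2)^{-1}\big)=1,\quad\text{or equivalently}\quad \phi\big(|\tilde x|^2(t+\hat t|\tilde x|^2)^{-1}\big)=1.
\end{equation}
Such a multiple exists exactly when $t>a(x)$. Also,
\begin{equation}\label{p21}
\phi\big(p_{21}(s_x(t),\theta)\big)=e^{-i\theta}\sqrt{t\hat t}\,\rho_x(t).
\end{equation}

\begin{lem}\label{graph}
\begin{enumerate}[{\rm (i)}]
\item $0<\tau_x'\le1/2$, $\ |\tau_x''|\le2\tau_x'$, $\ |n_x'|\le n_x$ and $\int n_x(s)\,\dd s\le\pi/2$.
\item The partial derivatives of $p$ of order one or two have operator norm at most $C$ and $L^1$-norm at most $Cn_x(s)$.
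\item $\partial_sp=e_{11}p+pe_{11}-2pe_{11}p$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $x=u|x|$ with $u$ unitary. Then $p$ is the conjugate of $\left(\begin{smallmatrix}f&g\\g&1-f\end{smallmatrix}\right)$ by $\diag(1,e^{-i\theta}u)$. Everything follows from $g^2=f(1-f)$, $\partial_sf=2g^2$, $\partial_sg=g(1-2f)$ and $\int(2\cosh s)^{-1}\dd s=\pi/2$.
\end{proof}

\section{The balance transform}

\subsection{Basic properties}

\begin{lem}\label{bounds}
For $a(x)<t<1$ we have $|\rho_x(t)|\le1-d(x)/4$ and $\ell_x'(t)\ge d(|x|)/4$.
\end{lem}
\begin{proof}
After multiplying $x$ by a phase we may assume that $\rho_x(t)\ge0$. Put $y=1-\tilde x$. Then $t+\hat t|\tilde x|^2\le2(1+|y|^2)$, so (\ref{norm}) gives
\[
2-2\rho_x(t)=\phi\big(y(t+\hat t|\tilde x|^2)^{-1}y^*\big)\ge\tfrac12\phi\big(y(1+|y|^2)^{-1}y^*\big)\ge\tfrac12d(x).
\]
For the second bound take $s=s_x(t)$ and $V=\phi((f-t)^2)$. Then $\tau_x'(s)=2(t\hat t-V)$, and (\ref{ell}) gives
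\[
\ell_x'(t)=\frac1{2(t\hat t-V)}-\frac1{2t\hat t}\ge\frac V{2(t\hat t)^2}=\frac12\,\phi\left(\frac{(1-|\tilde x|^2)^2}{(t+\hat t|\tilde x|^2)^2}\right).
\]
It remains to note that, for $\xi\geq0$,
\[
\frac{(1-\xi^2)^2}{(t+\hat t\xi^2)^2}\ge\frac{(1-\xi)^2}{\max(1,\xi)^2}\ge\frac12\,\frac{(1-\xi)^2}{1+(1-\xi)^2}.\qedhere
\]
\end{proof}

\subsection{Freeness and the balance transform}

\begin{proof}[Proof of Theorem \ref{balance}]
The last assertion is in Lemma \ref{bounds}, and $a(xy)\ge\max(a(x),a(y))$ holds for any two operators. Fix $t>\max(a(x),a(y))$ and rescale so that $r_x(t)=r_y(t)=1$.

Suppose first that $x$ and $y$ are bounded. For a bounded positive operator $P$ put $R(P)=\sqrt{t\hat t}\,(1-P)(t+\hat tP)^{-1}$. Multiplying out, we find
\begin{equation}\label{RR}
t+\hat tQP=(t+\hat tQ)\big(1+R(Q)R(P)\big)(t+\hat tP).
\end{equation}
The product of two bounded positive operators has nonnegative spectrum, so the middle factor is invertible.

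Take $P=x^*x$ and $Q=yy^*$. For $0\le\lambda\le1$ we have $\lambda R(P)=R(P_\lambda)$ for some bounded positive $P_\lambda$, because $R([0,\infty))$ is an interval containing $0$. Hence, for $x'\in W^*(x)$ and $y'\in W^*(y)$, the function
\[
\lambda\mapsto\phi\big(x'(1+\lambda R(Q)R(P))^{-1}y'\big)
\]
is analytic near $[0,1]$. By (\ref{norm}), $R(P)$ and $R(Q)$ are centered. By freeness, the Taylor series at $0$ reduces to its constant term $\phi(x')\phi(y')$. Taking $\lambda=1$ and using (\ref{RR}), we obtain
\[
\phi\big(x'(t+\hat tQP)^{-1}y'\big)=\phi\big(x'(t+\hat tP)^{-1}\big)\,\phi\big((t+\hat tQ)^{-1}y'\big).
\]
For $x'=y'=1$ this says, by traciality, that $\phi((t+\hat t|xy|^2)^{-1})=1$. So $t>a(xy)$ and $r_{xy}(t)=1$. For $x'=x$ and $y'=y$ it says that $\rho_{xy}(t)=\rho_x(t)\rho_y(t)$.

In general, let $x_n=x1_{[0,n]}(|x|)$ and $y_n=y1_{[0,n]}(|y|)$. The operators $x_n$, $y_n$, $x_ny_n$ agree with $x$, $y$, $xy$ on projections whose traces tend to $1$. So their graph projections converge in $L^1$, uniformly in $s$. Since $\tau_x$ and $\tau_y$ are strictly increasing, $r_{x_n}(t)$ and $r_{y_n}(t)$ tend to $1$, and both identities pass to the limit.
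\end{proof}

\section{The determinant of a product of three free elements}

\subsection{Identities for one factor}

Let $p=p(s,\theta)$ be as in Section 2. Let $0<t<1$, $w=\sqrt{t\hat t}$, and $b\in\comp$ with $|b|<w$. Put
\[
\Theta=\begin{pmatrix}t&0\\0&\hat t\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad B=\begin{pmatrix}0&b\\\bar b&0\end{pmatrix},\qquad H=\frac{p-\Theta}w.
\]
Since $\|BH\|<1$, we can define
\[
Z=H(1-BH)^{-1},\qquad M=E(Z),\qquad m=M_{21},\qquad h=\log\Det(1-BH).
\]
The operator $Z$ is selfadjoint, and $h=-\sum_{n\ge1}\frac1n\Tr E((BH)^n)$. Both $m$ and $h$ are smooth functions of $(s,\theta,t,b)$.

\begin{lem}\label{one}
We have $M_{22}=-M_{11}$ and
\begin{equation}\label{ds}
\tau_x(s)+\tfrac12\partial_sh=t+(2t-1)\re(bm)+w(1+|b|^2)M_{11}.
\end{equation}
At a point where $M_{11}=0$ we also have
\begin{gather}
\dd h=\partial_sh\,\dd s-2\im(bm)\,\dd\theta+\frac{1-2t}{w^2}\re(bm)\,\dd t-2\re(m\,\dd b),\label{dh}\\
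(1-|b|^2)E(Z^2)=1+2\re(bm).\label{ward}
\end{gather}
\end{lem}
\begin{proof}
Let $K=(1-BH)^{-1}B=B+BZB$. Then $KH=BZ$, $HK=ZB$, $HKH=Z-H$, and
\[
\dd h=-\Tr(M\,\dd B)-\Tr E(K\,\dd H).
\]
By Lemma \ref{graph}(iii), $\partial_sh=-\Xi_{11}/w$, where $\Xi=E(pK+Kp-2pKp)$. Substituting $p=\Theta+wH$ gives
\begin{align*}
\Xi_{11}/(2w)&=w(|b|^2M_{22}-M_{11})+(1-2t)\re(bm)+(\tau_x(s)-t),\\
\Xi_{22}/(2w)&=w(|b|^2M_{11}-M_{22})-(1-2t)\re(bm)-(\tau_x(s)-t).
\end{align*}
As $p^2=p$, we have $\Tr\Xi=0$. Hence $M_{11}+M_{22}=0$, and (\ref{ds}) follows.

Now let $M_{11}=0$. The term in $\dd b$ in (\ref{dh}) is $-\Tr(M\,\dd B)$. It also gives the term in $\dd\theta$, because $h$ depends on $(\theta,b)$ only through $e^{-i\theta}b$. The term in $\dd t$ follows from
\[
\partial_tH=-\frac Jw-\frac{1-2t}{2w^2}H,\qquad \Tr E(KJ)=0,\qquad \Tr E(KH)=2\re(bm).
\]
Finally, $p^2=p$ reads $H^2=1+\gamma(JH+HJ)$ with $\gamma=(1-2t)/(2w)$. Multiply this on the right by $(1-BH)^{-1}=1+BZ$ and on the left by the adjoint of that operator. Since $BJ+JB=0$, we get
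\[
Z^2=1+BZ+ZB+|b|^2Z^2+\gamma(JZ+ZJ).
\]
Applying $E$ gives (\ref{ward}), because $JM+MJ=0$.
\end{proof}

\subsection{The determinant formula}

Let $x_1,x_2,x_3\in\A^\Delta$ be nonzero and $*$-free. Put $X=x_1x_2x_3$ and
\[
L(s,\theta)=2\log\Delta(X-e^{s+i\theta}).
\]
A subscript $i$ will indicate that an object of the previous subsection is formed with $x_i$ and the parameters $(s_i,\theta_i,t,b_i)$.

\begin{defi}
Let $t\in(0,1)$, $s_i,\theta_i\in\mathbb R$ and $q_i\in\comp$, for $i=1,2,3$. Put
\[
b_i=\prod_{j\ne i}q_j,\qquad q=q_1q_2q_3,\qquad v=\frac q{1-q}.
\]
We call these parameters \emph{admissible} if, for each $i$,
\[
|q_i|<1,\qquad|b_i|<w,\qquad (M_i)_{11}=0,\qquad m_i=\frac{q_i}{1-q}.
\]
We associate with them the numbers
\begin{equation}\label{coords}
s=\sum_is_i+\tfrac32\log(\hat t/t),\qquad\theta=\sum_i\theta_i,\qquad\alpha=t+(2t-1)\re v.
\end{equation}
\end{defi}

Note that $b_im_i=v$ for admissible parameters.

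\begin{thm}\label{det}
For admissible parameters,
\begin{equation}\label{formula}
L(s,\theta)=\sum_{i=1}^3\Big(\log\Delta(e^{2s_i}+x_i^*x_i)+\log\hat t+h_i\Big)-4\log|1-q|.
\end{equation}
Along any smooth family of admissible parameters,
\begin{equation}\label{dL}
\dd L=2\alpha\,\dd s-2\im v\,\dd\theta.
\end{equation}
\end{thm}
\begin{proof}
\emph{Step 1: linearization.} We identify $\bigoplus_{i=1}^3\comp^2$ with $\comp^3\oplus\comp^3$. Let $\Gamma=e_{21}+e_{32}+e_{13}$, and put
\[
Y_1=\diag(e^{-s_i-i\theta_i}x_i),\qquad Y_0=(\hat t/t)^{1/2}\,\Gamma,\qquad\Pi=\begin{pmatrix}0&\Gamma^*\\\Gamma&0\end{pmatrix},\qquad H=\bigoplus_iH_i.
\]
The graph projections $P_0,P_1$ of $Y_0,Y_1$ satisfy $P_0-P_1=w(\Pi-H)$. With $O_j=\left(\begin{smallmatrix}1&-Y_j^*\\Y_j&1\end{smallmatrix}\right)$ we have $P_jO_j=O_j\diag(1,0)$. Therefore
\[
O_0^*(P_0-P_1)O_1=\begin{pmatrix}0&Y_0^*-Y_1^*\\Y_0-Y_1&0\end{pmatrix}.
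\]
Now $\Det O_j=\Det(1+Y_j^*Y_j)$, which is $t^{-3}$ for $j=0$. Gaussian elimination gives $\Det(Y_1-Y_0)=e^{-s_1-s_2-s_3}\Delta(X-e^{s+i\theta})$. Hence
\begin{equation}\label{lin}
L(s,\theta)=\sum_i\big(\log\Delta(e^{2s_i}+x_i^*x_i)+\log\hat t\,\big)+\log\Det(\Pi-H).
\end{equation}

\emph{Step 2: centering.} Let $Q_i=\left(\begin{smallmatrix}0&\bar q_i\\q_i&0\end{smallmatrix}\right)$ and $Q=\bigoplus Q_i$. Then $B_iQ_i=\diag(q,\bar q)$, and admissibility says that $M_i=(1-Q_iB_i)^{-1}Q_i$.

The matrix $\Gamma-\diag(q_i)$ has determinant $1-q$ and diagonal cofactors $b_i$. So $\Det(\Pi-Q)=|1-q|^2$, and the $i$-th diagonal $2\times2$ block of the Hermitian matrix $G=(\Pi-Q)^{-1}$ is $G_i=(1-B_iQ_i)^{-1}B_i$. Let $G^\circ=G-\bigoplus G_i$ and $T=\bigoplus T_i$, where
\[
T_i=(H_i-Q_i)(1-B_iH_i)^{-1}(1-B_iQ_i)=(1-Q_iB_i)(Z_i-M_i)(1-B_iQ_i).
\]
Then $E(T_i)=0$ and
\[
\Pi-H=(\Pi-Q)\,(1-G^\circ T)\,\bigoplus_i(1-B_iQ_i)^{-1}(1-B_iH_i).
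\]
By (\ref{lin}), formula (\ref{formula}) will follow once we show that $\Det(1-G^\circ T)=1$.

\emph{Step 3: the powers of $G^\circ T$.} Let $\Sigma=1-Q^2$. It is positive definite, with scalar blocks $\Sigma_i=1-|q_i|^2$. From $\Pi G=1+QG$ and $\Pi^2=1$ we get $G\Sigma G=1+QG+GQ$. The $i$-th diagonal block of this matrix is $1+2\re v=(1-|q|^2)/|1-q|^2$. Subtracting $G_i\Sigma_iG_i$ gives the first identity below, and the second follows from (\ref{ward}):
\begin{equation}\label{conserve}
(G^\circ\Sigma G^\circ)_{ii}=\frac{1-|b_i|^2}{|1-q|^2},\qquad
E(T_i^*T_i)=|1-q|^2\,\frac{1-|q_i|^2}{1-|b_i|^2}.
\end{equation}

Since the diagonal blocks of $G^\circ$ vanish, $(G^\circ T)^n$ is a sum of words $G^\circ T_{i_1}\cdots G^\circ T_{i_n}$ in which neighboring indices differ. The entries of $T_i$ are centered elements of $W^*(x_i)$. By freeness, each word has expectation zero and different words are orthogonal. Also by freeness, the expectation of $\Sigma$ placed between a word and its adjoint can be computed from the inside out. Thus, for $n\geq1$,
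\[
E\big((G^\circ T)^n\big)=0,\qquad E\big((G^\circ T)^{*n}\,\Sigma\,(G^\circ T)^n\big)=\Psi^n(\Sigma),
\]
where $\Psi(A)=\bigoplus_iE\big(T_i^*(G^\circ AG^\circ)_{ii}T_i\big)$. By (\ref{conserve}), $\Psi(\Sigma)=\Sigma$. So the powers of $G^\circ T$ are bounded in $L^2$.

By Proposition \ref{facts}(ii) and (iii), the Brown measure $\mu$ of $G^\circ T$ is supported in the closed unit disc, and $\int z^n\dd\mu=0$ for $n\ge1$. Therefore $\int\log|r-z|\,\dd\mu(z)=\log r$ for $r>1$. On the disc, $|r-z|$ decreases as $r\downarrow1$. Monotone convergence gives $\Det(1-G^\circ T)=1$, which proves (\ref{formula}).

\emph{Step 4: the differential.} By (\ref{ds}) and (\ref{dh}), the $i$-th summand in (\ref{formula}) has differential
\[
2\alpha\,\dd s_i-\frac\alpha{t\hat t}\,\dd t-2\im v\,\dd\theta_i-2\re\frac{q_i\,\dd b_i}{1-q}.
\]
Since $\sum_iq_i\,\dd b_i=2\,\dd q$, the last terms cancel against the differential of $-4\log|1-q|$. What remains is (\ref{dL}).
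\end{proof}

\section{Main Theorem and its sharpness}

\subsection{A local law for three factors}

We keep the notation of Section 4.2. In the coordinates $z=e^{s+i\theta}$, the density of $\nu_X$ on the circle $s=\ell_X(\alpha_0)$ is $1/(2\pi\ell_X'(\alpha_0))$. We compare it with the density of $\mu_X$.

\begin{defi}
Let $0<\epsilon\le1/2$. A number $\alpha_0\in(a(X),1)$ is \emph{$\epsilon$-regular} if
\[
\epsilon\le\alpha_0\le1-\epsilon,\qquad\ell_X'(\alpha_0)\ge\epsilon,\qquad
\tau_{x_i}'(s_{x_i}(\alpha_0))\ge\epsilon\,n_{x_i}(s_{x_i}(\alpha_0))\quad(i=1,2,3).
\]
\end{defi}

\begin{thm}[Local law]\label{local}
There is an absolute constant $A$ with the following property. Suppose that $|\rho_{x_i}|\le\epsilon^A$ for $i=1,2,3$, and that $\alpha_0$ is $\epsilon$-regular. Then $\mu_X$ has a smooth density near the circle $|z|=r_X(\alpha_0)$, and on this circle
\[
\left|\frac{\dd\mu_X}{\dd\nu_X}-1\right|\le\epsilon.
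\]
\end{thm}
\begin{proof}
Put $\delta=\epsilon^A$. In this proof $O(F)$ denotes a quantity bounded by $\epsilon^{-C}F$, where $C$ does not depend on $A$. We take $A$ so large that each of the finitely many quantities $O(\sqrt\delta)$ below is smaller than $\epsilon$.

Let $\kappa_i=\tau_{x_i}'(s_{x_i}(\alpha_0))$, and let $\kappa=\kappa_{i_0}$ be the smallest of these three numbers. Write $\ell'=\ell_X'(\alpha_0)$. By Theorem \ref{balance} and (\ref{ell}),
\begin{equation}\label{kappa}
\ell'=\sum_i\frac1{\kappa_i}-\frac3{2\alpha_0(1-\alpha_0)}.\qquad\text{Hence}\quad \kappa\ell'\le3\quad\text{and}\quad\frac1\kappa=O(\ell'),
\end{equation}
where the last bound uses $\ell'\ge\epsilon$.

\emph{Step 1: a fixed point problem.} Given $\theta\in\mathbb R$ and $\alpha$ with $|\alpha-\alpha_0|<\delta\kappa$, we look for admissible parameters with these values of $\theta$ and $\alpha$. We set $\theta_{i_0}=\theta$ and the other $\theta_i$ equal to $0$. In place of $s_i$ we use the coordinate $\alpha_i=\tau_{x_i}(s_i)$. The unknowns $\xi=(t,\alpha_1,\alpha_2,\alpha_3)$ and $\mathbf q=(q_1,q_2,q_3)$ range over the convex set
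\[
\mathcal K:\qquad|t-\alpha_0|\le2\delta,\qquad|\alpha_i-\alpha_0|\le2\delta\kappa_i,\qquad|q_i|\le2\delta.
\]
On $\mathcal K$ we have $1/w=O(1)$ and $b_i=O(\delta^2)$. By Lemma \ref{graph}(i) and regularity, $s_i$ is well defined there, with
\begin{equation}\label{harnack}
\tau_{x_i}'(s_i)=\kappa_i(1+O(\delta)),\qquad n_{x_i}(s_i)=O(\kappa_i).
\end{equation}
Consider the map
\[
\Phi:\qquad t\mapsto\alpha+(1-2t)\re v,\qquad\alpha_i\mapsto\alpha-\tfrac12\partial_sh_i,\qquad q_i\mapsto(1-q)m_i.
\]
At a fixed point we have $b_im_i=v$, and then (\ref{ds}) forces $(M_i)_{11}=0$. So a fixed point is admissible and has the prescribed $\alpha$.

\emph{Step 2: its solution.} Recall that $\partial_sh=-\Tr E((1-BH)^{-1}B\,\partial_sH)$. By Lemma \ref{graph}(ii) and (\ref{harnack}), the following bounds hold on $\mathcal K$.
\begin{enumerate}[(a)]
\item The function $\partial_sh_i$ and its derivatives in $s_i,\theta_i,t$ are $O(\delta^2\kappa_i)$. Its derivative in $b_i$ is $O(\kappa_i)$.
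\item The derivatives of $m_i$ in $s_i,\theta_i$ are $O(\kappa_i)$, and those in $t,b_i$ are $O(1)$.
\item $m_i=E(H_i)_{21}+O(\delta^2)$. So $|m_i|\le\delta+O(\delta^2)$, by (\ref{p21}).
\end{enumerate}
Hence $\Phi$ maps $\mathcal K$ into its interior. Since $\dd s_i/\dd\alpha_i=O(1/\kappa_i)$ and $\partial b_i/\partial q_j=O(\delta)$, its derivative with respect to $(\xi,\mathbf q)$ has the block form
\[
\begin{pmatrix}O(\delta^2)&O(\delta)\\O(1)&O(\delta)\end{pmatrix}.
\]
So $\Phi$ is a contraction, with constant $O(\sqrt\delta)$, for the norm $|\xi|+\sqrt\delta\,|\mathbf q|$. Its fixed point depends smoothly on $(\alpha,\theta)$.

Write $\mathbf 1=(1,1,1,1)$. We have $\partial_\alpha\Phi=(\mathbf 1,0)$, and $\partial_\theta\Phi=(O(\delta^2\kappa),O(\kappa))$ by the choice of $i_0$. Differentiating the fixed point equation gives
\begin{equation}\label{derivs}
\xi_\alpha=\mathbf 1+O(\delta),\qquad\mathbf q_\alpha=O(1),\qquad\xi_\theta=O(\delta\kappa),\qquad\mathbf q_\theta=O(\kappa),
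\end{equation}
where the subscripts $\alpha,\theta$ denote partial derivatives. In particular $v_\alpha=O(\delta^2)$ and $v_\theta=O(\delta^2\kappa)$.

\emph{Step 3: the density.} Let $s=s(\alpha,\theta)$ be given by (\ref{coords}). From (a), (\ref{kappa}), (\ref{harnack}) and (\ref{derivs}) we get
\[
s(\alpha_0,\theta)=\ell_X(\alpha_0)+O(\delta^2),\qquad s_\alpha=\ell'+O(\delta/\kappa)=\ell'(1+O(\delta)),\qquad s_\theta=O(\delta).
\]
Thus $(\alpha,\theta)\mapsto(s,\theta)$ is a diffeomorphism onto an open set. As $\alpha$ moves from $\alpha_0$ to either end of its range, $s$ moves by at least $\delta\kappa\ell'/2$. By (\ref{kappa}) this exceeds the error $O(\delta^2)$. So the open set contains the whole circle $s=\ell_X(\alpha_0)$.

By Theorem \ref{det}, $L$ is smooth on this set, with gradient $(2\alpha,-2\im v)$ in the coordinates $(s,\theta)$. The density of $\mu_X$ with respect to $\dd s\,\dd\theta$ is therefore
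\[
\frac{\partial_s^2L+\partial_\theta^2L}{4\pi}
=\frac1{2\pi}\left(\frac1{s_\alpha}-\im\Big(v_\theta-v_\alpha\frac{s_\theta}{s_\alpha}\Big)\right)
=\frac{1+O(\delta)}{2\pi\ell'}.
\]
In the last step we used $\kappa\le3/\ell'$.
\end{proof}

\subsection{Products of arbitrary length}

\begin{proof}[Proof of the Main Theorem]
Put $\delta=\exp(-D/12+1/8)$ and $\epsilon=\delta^{1/A}$. We show that
\[
\|\mu_X-\nu_X\|\le8(1+W^{-1})\,\epsilon.
\]
This is trivial if $\epsilon>1/2$ or $\epsilon>W/4$, so assume that neither holds.

Since $d(x_i)\le1/2$, we can split $X=X_1X_2X_3$ into three consecutive blocks, in each of which the numbers $d(x_i)$ add up to at least $D/3-1/2$. The blocks are $*$-free. By Theorem \ref{balance} and Lemma \ref{bounds},
\[
|\rho_{X_j}|\le\delta=\epsilon^A,\qquad\ell_X'=\sum_i\ell_{x_i}'\ge W/4\ge\epsilon.
\]
For each block, the set of $\alpha_0$ that violate the last condition of regularity has measure at most
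\[
\int_{\{\tau_{X_j}'<\epsilon n_{X_j}\}}\tau_{X_j}'(s)\,\dd s\le\epsilon\int n_{X_j}(s)\,\dd s\le\frac{\pi\epsilon}2.
\]
So the points of $(a(X),1)$ that are not $\epsilon$-regular have measure at most $2\epsilon+3\pi\epsilon/2<7\epsilon$.

Let $\Omega$ consist of the origin and the circles $|z|=r_X(\alpha_0)$ with $\alpha_0$ regular. Then $\nu_X(\Omega)\ge1-7\epsilon$. By Theorem \ref{local} and Proposition \ref{facts}(ii), $\mu_X\ge(1-\epsilon)\nu_X$ on $\Omega$. Both are probability measures, so $\|\mu_X-\nu_X\|\le8\epsilon$.
\end{proof}

\subsection{A lower bound}

\begin{prop}\label{sharp}
Let $x_1,\dots,x_k$ be nonzero and $*$-free, with $\|x_i\|\le K|\phi(x_i)|$ for all $i$. Then $\|\mu_X-\nu_X\|\ge\frac14e^{-9K^4D}$.
\end{prop}
\begin{proof}
Normalize so that $\phi(x_i)=1$, and write $\phi(x_i^*x_i)=1+V_i\le K^2$. By Proposition \ref{facts}(iii), (iv) and the Cauchy--Schwarz inequality,
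\[
1=\Big|\int z\,\dd(\mu_X-\nu_X)\Big|^2\le4\|\mu_X-\nu_X\|\,\phi(X^*X)=4\|\mu_X-\nu_X\|\prod_i(1+V_i).
\]
For every $\lambda\in\comp$ we have $1+\|1-\lambda x_i\|^2\le3K^2(1+|\lambda|^2)$ and
\[
\phi(|1-\lambda x_i|^2)=|1-\lambda|^2+|\lambda|^2V_i\ge\frac{V_i}{3K^2}(1+|\lambda|^2).
\]
Hence $V_i\le9K^4d(x_i)$, and the result follows.
\end{proof}

So, for triangular arrays with $K$ and $1/W$ bounded, $\|\mu_X-\nu_X\|\to0$ if and only if $D\to\infty$. We do not claim that the dependence on $W$ in the Main Theorem is optimal.

\section{Limit theorems and $k$-divisible elements}

\subsection{The law of large numbers}

\begin{proof}[Proof of Theorem \ref{lln}]
Here $D=k\,d(x)$, $W=k\,d(|x|)$ and $r_X=r_x^k$. The map $re^{i\theta}\mapsto r^{1/k}e^{i\theta}$ is a bijection that sends $\nu_X$ to $\nu_x$. Now apply the Main Theorem.
\end{proof}

\begin{exa}[Free projections]
For a projection $x$ of trace $\beta\in(0,1)$ we have $r_x(t)^2=(t-1+\beta)/t$. So the Brown measure of a product of $k$ free projections of trace $\beta$ is exponentially close to the rotation invariant measure with
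\[
\nu_X(\{|z|\le r\})=\frac{1-\beta}{1-r^{2/k}},\qquad0\le r\le\beta^{k/2}.
\]
\end{exa}

\subsection{$R$-diagonal elements as limits of $k$-divisible ones}

We use a form, for $*$-distributions, of the identity between $(xy)^k$ and $y^kx_1\cdots x_k$ in the Main Theorem of \cite{Ar}. It is available when $y$ is unitary.

\begin{proof}[Proof of Theorem \ref{kdiv}]
Let $x_j=u_k^{j}xu_k^{-j}$ for $0\le j<k$, so that
\[
X:=(xu_k)^k=x_0x_1\cdots x_{k-1}u_k^k.
\]
We claim that these $k+1$ factors are $*$-free. Consider an alternating product of centered elements of the algebras they generate. Two consecutive letters from $W^*(x)$ are separated either by $u_k^{j}$ with $0<|j|<k$, or by $u_k^{j}y$ with $|j|<k$ and $y\in W^*(u_k^k)$ centered. Both are centered because $u_k$ is $k$-divisible. So the product has trace zero, which proves the claim.

Hence $r_X=r_x^k$, and the Main Theorem gives $\|\mu_X-\nu_X\|\le\varepsilon_k(x)$. The measures $\mu_X$ and $\nu_X$ are the images of $\mu_{xu_k}$ and $\nu_x=\mu_{xu}$ under $z\mapsto z^k$. These last two measures are invariant under rotation by $2\pi/k$, since $e^{2\pi i/k}u_k$ has the same distribution as $u_k$. On such measures the map $z\mapsto z^k$ preserves total variation distance.
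\end{proof}

\begin{rem}
Let $x$ be positive and bounded, and let $u_k$ be a $k$-Haar unitary. The $k$-symmetric measure attached to $xu_k$ in \cite{Ar} has the same moments as $\mu_{xu_k}$, but the two measures have different limits. The first limit has outer radius $\phi(x)$, and the second has outer radius $\phi(x^2)^{1/2}$.
\end{rem}

\section{The case of random matrices}

Theorem \ref{weyl} is trivial for $m=N$. So fix $1\le m<N$ and let $m'=\min(m,N-m)$. We have
\begin{equation}\label{ext}
\|{\wedge^m}X\|=\sigma_1\cdots\sigma_m,\qquad|\Tr{\wedge^m}X|\le2^N|\lambda_1\cdots\lambda_m|,
\end{equation}
and our task is to bound the trace from below.

We write $e_I$, with $|I|=m$, for the standard basis of $\wedge^m\comp^N$, and $E_{ab}$ for the derivation of $\wedge^m\comp^N$ induced by the matrix unit $e_{ab}$. For $F\in\mathrm{End}(\wedge^m\comp^N)$ and $g\in GL_N(\comp)$, let $F^g=(\wedge^mg)F(\wedge^mg)^{-1}$. By Pieri's rule this representation is $\bigoplus_{j=0}^{m'}V_j$, where $V_j$ is irreducible with highest weight $(1^j,0^{N-2j},(-1)^j)$. Let $F_j$ be the component of $F$ in $V_j$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm.

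\subsection{Logarithmic means}

\begin{lem}\label{mahler}
Let $\Lambda$ be a linear functional on $\mathrm{End}(\wedge^m\comp^N)$ and let $U$ be Haar unitary. Then
\[
\EE\log|\Lambda(F^U)|\ge\tfrac12\log\EE|\Lambda(F^U)|^2-CN.
\]
\end{lem}
\begin{proof}
By the Carbery--Wright inequality \cite{CW}, a nonzero nonnegative polynomial $h$ of degree at most $4$ in Gaussian variables satisfies $\PP(h\le\epsilon\,\EE h)\le C\epsilon^{1/4}$. Hence $\EE\log h\ge\log\EE h-C$.

Let $G$ have independent complex Gaussian entries of variance $1/N$, and let $f$ be a polynomial of degree at most $2$ in each row. Applying the last inequality to the conditional expectations of $|f(G)|^2$, one row at a time, gives
\begin{equation}\label{rows}
\EE\log|f(G)|\ge\tfrac12\log\EE|f(G)|^2-CN.
\end{equation}
Let $\omega=\sum_a|\log\sigma_a(G)|$. Then $\omega\le\Tr G^*G-\log|\det G|$. Since $\EE|\det G|^2=N!/N^N$, inequality (\ref{rows}) for $f=\det$ shows that $\EE\omega\le CN$.

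Put $P(g)=\Lambda(F^g)$. By the formula for the minors of an inverse, $f(g)=P(g)\det g$ is a polynomial of degree at most $2$ in each row. Write $G=U'\diag(\sigma_a)U''$, with $U',U''$ Haar unitary, independent of each other and of $\sigma$. The function $P(U'\diag(z_a)U'')$ is a Laurent polynomial with exponents in $\{-1,0,1\}$ in each $z_a$. We compare its averages over the tori $|z_a|=\sigma_a$ and $|z_a|=1$. Jensen's formula and Parseval's identity give
\[
\EE\big[\log|f(G)|\,\big|\,\sigma\big]\le\EE\log|P(U)|+2\omega,\qquad
\EE\big[|f(G)|^2\,\big|\,\sigma\big]\ge e^{-4\omega}\,\EE|P(U)|^2.
\]
Now use (\ref{rows}) and $\EE e^{-4\omega}\ge e^{-4\EE\omega}$.
\end{proof}

We note two consequences. For unit vectors $\xi,\zeta\in\wedge^m\comp^N$, the function $|\langle\xi,(\wedge^mU)\zeta\rangle|^2$ has the form $\Lambda(F^U)$, and its mean is $\binom Nm^{-1}$. So
\begin{equation}\label{overlap}
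\EE\log|\langle\xi,(\wedge^mU)\zeta\rangle|\ge-CN.
\end{equation}
Next, Schur orthogonality gives $\EE|\Lambda(F^U)|^2=\sum_j\|\Lambda|_{V_j}\|^2\|F_j\|_2^2/\dim V_j$, and $\dim V_j\le4^N$. So for every $K\in V_j$ of operator norm at most $1$,
\begin{equation}\label{replace}
\EE\log|\Lambda(F^U)|\ge\log|\Lambda(K)|+\log\|F_j\|_2-CN.
\end{equation}

\subsection{Exterior powers of a non-scalar matrix}

\begin{lem}\label{casimir}
Let $A\in GL_N(\comp)$ with $d(A)\ge\eta>0$, and let $F=\wedge^mA$. There is an index $j\ge\eta m'/168$ such that $\|F_j\|_2^2\ge\frac\eta{168N}\|F\|_2^2$.
\end{lem}
\begin{proof}
After a unitary conjugation, $A=O\diag(\sigma_a)$ with $O$ unitary. The Casimir element $\sum E_{ab}E_{ba}$ acts as $m(N+1-m)$ on $\wedge^m\comp^N$ and as $2j(N+1-j)$ on $V_j$. Expanding $\frac12\sum_{a,b}\|[E_{ab},F]\|_2^2$, we obtain
\[
\sum_jj(N+1-j)\|F_j\|_2^2=m(N+1-m)\|F\|_2^2-\sum_{a,b}\Tr(F^*E_{ba}FE_{ab}).
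\]
Let $I$ be a random set of size $m$, chosen with probability $\prod_{a\in I}\sigma_a^2/\|F\|_2^2$. In the last sum substitute
\[
(\wedge^mO)^*E_{ba}(\wedge^mO)=\sum_{a',b'}\overline{O_{bb'}}O_{aa'}E_{b'a'}.
\]
Only two kinds of terms have nonzero trace: those with $a=b$ and $a'=b'$, and those with $a'=a\ne b=b'$. After division by $\|F\|_2^2$ they contribute, respectively,
\[
\sum_{a,a'}|O_{aa'}|^2\,\PP(a,a'\in I)\le m\qquad\text{and}\qquad
\EE\sum_{a\in I,\,b\notin I}\frac{2\re(A_{aa}\overline{A_{bb}})}{\sigma_a^2+\sigma_b^2}.
\]
Therefore
\begin{equation}\label{cut}
N\sum_jj\,\frac{\|F_j\|_2^2}{\|F\|_2^2}\ge\EE\sum_{a\in I,\,b\notin I}\delta_{ab},\qquad
\delta_{ab}:=1-\frac{2\re(A_{aa}\overline{A_{bb}})}{\sigma_a^2+\sigma_b^2}\in[0,2].
\end{equation}

We need two properties of the numbers $\delta_{ab}$. First, by (\ref{p21}) and Lemma \ref{bounds},
\[
\frac1N\sum_b\delta_{ab}\ge1-\frac2N\big|\Tr\big(\sigma_aA(\sigma_a^2+A^*A)^{-1}\big)\big|\ge1-\sup|\rho_A|\ge\frac\eta4.
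\]
Second, $\delta_{aa'}\le10(\delta_{ab}+\delta_{ba'})$. This is trivial if $\delta_{ab}\ge1/5$. Otherwise consider
\[
\gamma_{ab}:=(\sigma_a^2+\sigma_b^2)\delta_{ab}=|A_{aa}-A_{bb}|^2+(\sigma_a^2-|A_{aa}|^2)+(\sigma_b^2-|A_{bb}|^2).
\]
Since $\gamma_{ab}\ge(\sigma_a-\sigma_b)^2$, we have $\sigma_b\le2\sigma_a$. The claim then follows from $\gamma_{aa'}\le2(\gamma_{ab}+\gamma_{ba'})$.

Fix $I$, let $S=\sum_{a\in I,b\notin I}\delta_{ab}$, and let $I_0$ be whichever of $I$ and its complement has $m'$ elements. Averaging the second property over $b\notin I_0$ gives $\sum_{a,a'\in I_0}\delta_{aa'}\le20S$. Summing the first property over $a\in I_0$ then gives $21S\ge\eta Nm'/4$. By (\ref{cut}),
\[
\sum_jj\|F_j\|_2^2\ge\frac{\eta m'}{84}\|F\|_2^2.
\]
Since $j\le m'$, the indices $j\ge\eta m'/168$ carry at least a fraction $\eta/168$ of $\|F\|_2^2$. There are at most $N$ of them.
\end{proof}

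\begin{lem}\label{hops}
Let $m'/n\le j_1,\dots,j_n\le m'$. There are $K_i\in V_{j_i}$ of operator norm $1$ such that $K_1\cdots K_n=\pm e_{I'}e_I^*$ for some $I,I'$.
\end{lem}
\begin{proof}
Let $J=\{a_1,\dots,a_j\}$ and $J'=\{b_1,\dots,b_j\}$ be disjoint. The operator $E_{b_1a_1}\cdots E_{b_ja_j}$ sends $e_I$ to $\pm e_{(I\setminus J)\cup J'}$ if $J\subset I$ and $J'\cap I=\emptyset$, and to $0$ otherwise. It lies in $V_j$, because after a permutation of the coordinates it is a highest weight vector of weight $(1^j,0^{N-2j},(-1)^j)$.

Suppose that $m'=m$. Start from any $I$ and make moves of this kind, of sizes $j_n,\dots,j_1$. This is possible since $j_i\le m'$. At each move, remove as many as possible of the elements of $I$ that have not yet been moved. As $\sum j_i\ge m$, every element of $I$ is eventually involved, and the first move that involves it removes it. So the product annihilates $e_{I''}$ unless $I''\supset I$, that is, unless $I''=I$.

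If $m'=N-m$, fill instead the places outside $I$ that have not yet been used. The product then annihilates $e_{I''}$ unless $I''\subset I$.
\end{proof}

\subsection{Eigenvalues of long products}

\begin{proof}[Proof of Theorem \ref{weyl}]
Let $n=\lceil168/\eta\rceil$. We choose the constant in the statement so that $3n\le C/\eta$. Let $Y$ be the product of the factors of $X$ after the first $3n$, and condition on $Y$.

For $i\le3n$ let $j_i$ be the index given by Lemma \ref{casimir} for $A_i$. The trace of $\wedge^mX$ is linear in each $(\wedge^mA_i)^{U_i}$. We apply (\ref{replace}) to $U_1,\dots,U_{3n}$ in turn. For any $K_i\in V_{j_i}$ of norm $1$ this gives
\begin{equation}\label{final}
\EE\log|\Tr{\wedge^m}X|\ge\log|\Tr(K_1\cdots K_{3n}\,{\wedge^m}Y)|+\sum_{i\le3n}\log\|{\wedge^m}A_i\|-\frac{CN}{\eta^2}.
\end{equation}

Divide the indices into three consecutive groups of $n$. In each group choose the $K_i$ by Lemma \ref{hops}, and conjugate them all by a common element of $U(N)$, which we are free to choose. The three products are rank one operators $\xi_l\zeta_l^*$, with $\xi_l,\zeta_l$ decomposable unit vectors. The trace on the right of (\ref{final}) becomes
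\[
(\zeta_1^*\xi_2)\,(\zeta_2^*\xi_3)\,\big(\zeta_3^*({\wedge^m}Y)\xi_1\big).
\]
The norm of $\wedge^mY$ is attained on decomposable unit vectors, and $U(N)$ acts transitively on these. So we can choose the first and third unitaries to make the modulus of the last factor equal to $\|{\wedge^m}Y\|$. Averaging over the second unitary and using (\ref{overlap}), we can choose it so that the product of the first two factors has modulus at least $e^{-CN}$.

Since $\|{\wedge^m}X\|\le\|{\wedge^m}Y\|\prod_{i\le3n}\|{\wedge^m}A_i\|$, the theorem follows from (\ref{ext}) and (\ref{final}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
Fix $\beta\in(0,1)$. Let $m=\lfloor\beta N\rfloor$ and $f(Y)=\frac1N\log\|{\wedge^m}Y\|$. For invertible $Y,Y'$ and Haar unitary $U$, we have
\begin{equation}\label{subadd}
f(YY')\le f(Y)+f(Y'),\qquad\EE f(YUY'U^*)\ge f(Y)+f(Y')-C.
\end{equation}
The second inequality is (\ref{overlap}) applied to top singular vectors.

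Fix $n$, and let $x_1,\dots,x_n$ be $*$-free copies of $x$. By asymptotic freeness \cite{Vo}, after a truncation of small rank, the distribution of $|X_n|$ converges in probability to that of $|x_1\cdots x_n|$ as $N\to\infty$. By Horn's inequalities, the vector $(\log\sigma_j(X_n))_j$ is majorized by the sum of the corresponding vectors of the factors. With (ii), this shows that the mean distributions of $\frac1n\log|X_n|$ are uniformly integrable, for all $n$ and all large $N$.

Hence $f(X_n)$ converges in $L^1$ to a constant $f_n$, namely the integral over $(1-\beta,1)$ of the quantile function of $\log|x_1\cdots x_n|$. The distribution of $|x_1\cdots x_n|^{1/n}$ tends weakly to the radial part of $\nu_x$ by \cite{HM}. So
\[
\frac{f_n}n\longrightarrow f_\infty:=\int_{1-\beta}^1\ell_x(t)\,\dd t.
\]

Now cut $X_k$ into blocks of length $n$ and one shorter block. By (\ref{subadd}), as $k,N\to\infty$,
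\[
\EE\Big(\frac{f(X_k)}k-\frac{f_n}n\Big)^+\to0,\qquad\liminf\frac{\EE f(X_k)}k\ge\frac{f_n-C}n.
\]
Letting $n\to\infty$, we see that $f(X_k)/k\to f_\infty$ in $L^1$.

By (i), with probability tending to one, the first $C/\eta$ factors satisfy $d\ge\eta$. We condition on the unitary conjugacy classes of the factors and apply Theorem \ref{weyl}, Weyl's inequalities and Markov's inequality. This gives
\[
\frac1N\sum_{j\le\beta N}\frac1k\log|\lambda_j(X_k)|\longrightarrow\int_{1-\beta}^1\ell_x(t)\,\dd t\qquad\text{in probability.}
\]
This holds for every $\beta$. The summands decrease in $j$ and $\ell_x$ is continuous. Taking difference quotients in $\beta$, we conclude that $|\lambda_{\lfloor\beta N\rfloor}(X_k)|^{1/k}\to r_x(1-\beta)$ in probability, which proves the theorem.
\end{proof}

\begin{exa}[Products of GUE matrices]
Normalized GUE matrices satisfy (i) and (ii) with $x$ semicircular, and then $r_x(t)=\sqrt t$. So, for a product of $k$ independent GUE matrices of size $N$, the empirical distribution of the numbers $|\lambda_j|^{1/k}$ converges to the law $2r\,\dd r$ on $[0,1]$, however $k$ and $N$ tend to infinity.
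\end{exa}

\begin{rem}
The results of this section concern only the moduli of the eigenvalues. We have proved equidistribution of the arguments for free operators, but not for matrices.
\end{rem}

\end{document}
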